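\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\xin}{x^{\rm in}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}

\title{\bf A sharp dual error bound and the optimal complexity of linearly constrained nonconvex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

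\begin{abstract}
Zhang and Luo proved that a smoothed proximal augmented Lagrangian method finds an $\epsilon$-stationary solution of a smooth nonconvex problem with affine and polyhedral constraints in $B/\epsilon^2$ iterations. Their constant $B$ is at least quadratic in the condition number $\kappa$ of the underlying dual error bound. We show that the same method, with different stepsizes, needs only $O(\kappa L\Delta/\epsilon^2)$ iterations. Here $L$ is the Lipschitz constant of the gradient and $\Delta$ is an initial gap. If gradients are reused, $O(L\Delta/\epsilon^2)$ of them suffice. We prove matching lower bounds for both counts. A restarted version attains the same iteration bound without knowing $\kappa$ or $\Delta$, and with no logarithmic loss. We also determine the best constant in the error bound.
\end{abstract}

\section{Introduction}
We study the problem
\begin{equation}\label{P}
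\begin{array}{ll}
\mbox{minimize}& f(x)\\[3pt]
\mbox{subject to}& Ax=b,\ x\in P,
\end{array}
\end{equation}
in which $f$ has an $L$-Lipschitz gradient and need not be convex, and $P\subseteq\R^n$ is a polyhedron. A first-order method for \eqref{P} evaluates $f$ and $\nabla f$, multiplies by $A$ and $A^\top$, and projects onto $P$. It has no access to the projection onto the feasible set.

The main theorem of Zhang and Luo \cite{ZL22} says that the single-loop method S-prox-ALM reaches an $\epsilon$-stationary solution in $B/\epsilon^2$ iterations. The exponent is optimal \cite{CDHS}. The effect of the constraints is contained in $B$ and in the stepsizes, both of which depend on an error bound constant that can be large and is difficult to compute. We determine the optimal dependence on this constant, and we show that the constant need not be known.

\subsection{Related works}
S-prox-ALM was introduced in \cite{ZL20} for a box and extended to polyhedra in \cite{ZL22}. Versions for nonlinear constraints are given in \cite{ZPL,PSZ}. The stepsize conditions of \cite{ZL22} force the averaging parameter to be $\beta=O(\kappa^{-2})$, with $\kappa$ as in Definition~\ref{def:H} below, and $B$ is at least of order $1/\beta$.\footnote{The entry $3\beta/p$ of the constant $C$ in the 2020 preprint of \cite{ZL22} should read $3/(p\beta)$, because $z^{s+1}-z^s=\beta(x^{s+1}-z^s)$.} This quadratic dependence is also pointed out in \cite{LLXup}.

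For $P=\R^n$, the optimal dependence on the condition number of $A$ is known to be linear, up to logarithms \cite{SH,ZCZW}. Liu, Lin and Xu allow an additional convex term $g(\bar Ax+\bar b)$. They prove a lower bound that is linear in the condition number of the stacked matrix $[\bar A;A]$ \cite{LLXlow}, and they give a double-loop method that matches it up to a logarithm in certain cases \cite{LLXup}. Their analysis requires either that $[\bar A;A]$ have full row rank or that $g$ be the support function of a polyhedron. In \eqref{P} we have $\bar A=I$, and $g$ is the indicator of $P$. The first condition then fails, and the second holds only if $P$ is a cone.

For more general constrained, composite and minimax problems, where no such error bound is assumed, rates of order $\epsilon^{-5/2}$ are obtained in \cite{LMX,LDHC,ZXS}.

\subsection{Our contributions}
\begin{enumerate}
\item Under the assumptions of \cite{ZL22}, S-prox-ALM itself has complexity $O(\kappa L\Delta/\epsilon^2)$ with an absolute constant. The bound persists when the gradient is refreshed only once in about $\kappa$ iterations (Theorem~\ref{thm:main}).
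\item Any method needs $\Omega(\kappa L\Delta/\epsilon^2)$ projections and $\Omega(L\Delta/\epsilon^2)$ gradients. This holds for the known, perfectly conditioned matrix $A=[I,-I]$ and for every feasibility tolerance. No linear span assumption is made, and randomized methods with bounded queries are covered (Theorem~\ref{thm:low}).
\item The iteration bound is attained with knowledge of $L$ and $\|A\|$ only (Theorem~\ref{thm:full}).
\item We express the best error bound constant, uniformly in $b$, through the faces of $P$ (Theorem~\ref{thm:eb}).
\end{enumerate}

\noindent{\bf Remark.} The usual way to pass from $\kappa^2$ to $\kappa$ is to solve proximal subproblems by an accelerated dual method with a linear rate. The dual error bound does not supply such a rate, because it controls only the primal variable. For $f(x)=x^2/2$, $P=[0,1]$ and the constraint $x=b$ with small $b>0$, we have $\kappa=1$, yet the dual function has slope $-b$ on a whole half-line. We instead take a dual stepsize about $\kappa$ times the largest one allowed in \cite{ZL22}, and we charge all dual movement to one potential function.

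\section{Preliminaries}
\subsection{Notations}
We write $X=\{x\in P\mid Ax=b\}$ and $a=\|A\|>0$. The projection onto a closed convex set $C$ is $\Pi_C$, and $\NC_P(x)$ is the normal cone of $P$ at $x$. For a positive definite matrix $S$, we set $\|d\|_S^2=\ip{Sd}{d}$. The symbols $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants only.

\subsection{Our main assumptions}
\begin{assumption}
The gradient $\nabla f$ is $L$-Lipschitz on $P$, the set $X$ is nonempty, and $f\ge\underline f>-\infty$ on $X$.
\end{assumption}
We do not assume that $P$ is bounded, that a Slater point exists, or that $f$ is bounded below on $P$.

\begin{definition}\label{def:H}
Let $H$ be the smallest nonnegative constant such that
\begin{equation}\label{EB}
\|\Pi_P(w)-\Pi_X(w)\|\le H\,\|A\Pi_P(w)-b\|\qquad\mbox{for all }w\in\R^n.
\end{equation}
The condition number of the constraints is $\kappa=\max\{1,aH\}$.
\end{definition}
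Inequality \eqref{EB} is the dual error bound of \cite{ZL22} for multiples of $\|x-w\|^2$. Hence $H$ is at most the constant $\sigma_5$ used there. Taking $w\in P$ gives the Hoffman bound $\dist(w,X)\le H\|Aw-b\|$. For $P=\R^n$, $\kappa$ is the ratio of the largest to the smallest positive singular value of $A$. Our complexity upper bounds use polyhedrality only through $H<\infty$, so they hold for every closed convex $P$ with this property.

\subsection{Stationary solutions of \eqref{P}}
As in \cite{ZL22}, a pair $(x,y)$ with $x\in P$ is \emph{$\epsilon$-stationary} if $\|Ax-b\|\le\epsilon$ and
\begin{equation}\label{stat}
\dist\big(0,\nabla f(x)+A^\top y+\NC_P(x)\big)\le\epsilon .
\end{equation}
For $\epsilon=0$ we call $(x,y)$ a KKT pair and $x$ a KKT point.

\subsection{The primal-dual algorithm}
Given integers $1\le N\le k$, we set
\begin{equation}\label{par}
p=40L,\qquad \rho=\frac{kp}{a^2},\qquad c=\frac1{(2k+1)p},\qquad \beta=\frac1{64k}.
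\end{equation}

\begin{algorithm}[ht]
\caption{S-prox-ALM with gradient period $N$}\label{alg}
\begin{algorithmic}[1]
\STATE Take $x^0=z^0\in P$ and $y^0=0$;
\FOR{$t=0,1,2,\ldots$}
\STATE $g^t=\nabla f(x^{N\lfloor t/N\rfloor})$;
\STATE $w^{t+1}=x^t-c\,[\,g^t+A^\top y^t+\rho A^\top(Ax^t-b)+p(x^t-z^t)\,]$ and $x^{t+1}=\Pi_P(w^{t+1})$;
\STATE $y^{t+1}=y^t+\rho(Ax^{t+1}-b)$;
\STATE $z^{t+1}=z^t+\beta(x^{t+1}-z^t)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

For $N=1$, Algorithm~\ref{alg} is the method of \cite{ZL20,ZL22} with dual stepsize $\alpha=\rho$, up to a shift of the index of $y$. For $t\ge1$, the vector $\nu^t=(w^t-x^t)/c$ belongs to $\NC_P(x^t)$. We measure progress by the computable quantities
\[
v^t=\nabla f(x^t)+A^\top y^t+\nu^t,\qquad r^t=Ax^t-b,\qquad
\res_t^2=\|v^t\|^2+\Big(\frac{kp}{a}\Big)^2\|r^t\|^2 .
\]

\subsection{Convergence results}
Fix any $v^0\in\nabla f(x^0)+\NC_P(x^0)$, for instance $v^0=\nabla f(x^0)$, and put
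\begin{equation}\label{Phi}
h=\frac ka\|Ax^0-b\|,\qquad
\Phi_k=f(x^0)+\frac7p\|v^0\|^2+2h\|\nabla f(x^0)\|+9ph^2,\qquad \Delta_k=\Phi_k-\underline f .
\end{equation}
If $x^0$ is feasible, then $\Delta_k=f(x^0)-\underline f+7\|v^0\|^2/p$, which does not depend on $k$.

\begin{theorem}\label{thm:main}
Let $k\ge\kappa$ and $1\le N\le k$. Then Algorithm~\ref{alg} has the following properties.
\begin{enumerate}
\item We have $\res_t\to0$. Each limit point of $\{(x^t,y^t)\}$ is a KKT pair. Each limit point of $\{x^t\}$ is a KKT point, even if $\{y^t\}$ is unbounded.
\item We have $\sum_{q\ge1}\res_{qN}^2\le 272\,kp\Delta_k/N$. In particular, if also $k\ge a/p$, an $\epsilon$-stationary solution is found within $N+272\,kp\Delta_k/\epsilon^2$ iterations.
\end{enumerate}
\end{theorem}

The condition $k\ge a/p$ reflects only the scaling of $Ax=b$, and it is void when $a\le 40\kappa L$. The next theorem treats every scaling and every starting point $\xin\in P$, in terms of the initial gap
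\begin{equation}\label{Delta}
\Delta=f(\xin)-\underline f+\frac1L\|\nabla f(\xin)\|^2+L\dist(\xin,X)^2 .
\end{equation}
A \emph{step} consists of one projection onto $P$ and $O(1)$ products with $A$ and $A^\top$.

\begin{theorem}\label{thm:full}
Let $\xin\in P$ and $\epsilon,\delta>0$.
\begin{enumerate}
\item Given an integer $k\in[\kappa,2\kappa]$, one can find $(x,y)$ satisfying \eqref{stat} and $\|Ax-b\|\le\delta$ with
\[
O\Big(1+\frac{L\Delta}{\epsilon^2}\Big)\mbox{ gradients}\qquad\mbox{and}\qquad
O\Big(\kappa\Big(1+\frac{L\Delta}{\epsilon^2}\Big)+\frac{a\sqrt{\Delta/L}}{\delta}\Big)\mbox{ steps}.
\]
\item Without knowledge of $\kappa$, $\Delta$ or $\underline f$, one can find an $\epsilon$-stationary solution with
$O\big((\kappa+a/L)(1+L\Delta/\epsilon^2)\big)$ steps and evaluations of $(f,\nabla f)$.
\end{enumerate}
\end{theorem}

In the lower bound, a method knows $A$ and $b$. It may call the oracles $x\mapsto(f(x),\nabla f(x))$ and $x\mapsto\Pi_P(x)$ at points that depend in any measurable way on earlier answers.

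\begin{theorem}\label{thm:low}
Let $\kappa_0\ge10$ and $L,\Delta_0,\epsilon>0$. Put $\ell=\lfloor\kappa_0/5\rfloor$ and $M=\lfloor L\Delta_0/(2304\epsilon^2)\rfloor$, and suppose $M\ge1$. Call a run \emph{fast} if its output satisfies \eqref{stat} and it uses fewer than $M$ gradients or fewer than $M(\ell-1)$ projections. For any $T,R<\infty$ there is a family of instances of \eqref{P} with $A=[I,-I]$, $b=0$, $\xin=0\in X$, $\kappa\le\kappa_0$ and $\Delta\le\Delta_0$ such that:
\begin{enumerate}
\item no deterministic method with at most $T$ oracle calls is fast on all instances;
\item under a fixed distribution on the family, any randomized method with at most $T$ calls, whose queries and primal output have norm at most $R$, is fast with probability at most $1/10$.
\end{enumerate}
\end{theorem}

Only the dimension depends on $T$ and $R$. The output is not required to be nearly feasible, so $A$ may be rescaled freely. Thus, for $\delta=\epsilon$ and small $\epsilon$, both counts in Theorem~\ref{thm:full}(1) are optimal up to absolute constants. We do not claim that the lower-order terms are optimal.

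\section{Convergence Analysis}
\subsection{A potential function}
Define
\[
\Psi(z)=\min_{x\in X}\Big\{f(x)+\frac p2\|x-z\|^2\Big\}\ \ge\ \underline f,
\]
and let $x^*(z)$ be the unique minimizer. Put
\[
S=2kpI-\rho A^\top A,\qquad d^t=x^t-x^{t-1},\qquad u^t=x^t-z^{t-1}.
\]
By \eqref{par}, $kpI\preceq S\preceq2kpI$. Lines 4 and 5 of the algorithm give, for $t\ge1$,
\begin{equation}\label{opt}
Sd^t+g^{t-1}+A^\top y^t+pu^t+\nu^t=0,\qquad \nu^t\in\NC_P(x^t).
\end{equation}
We extend \eqref{opt} to $t=0$ by setting $g^{-1}=g^0$, $z^{-1}=x^0$, $u^0=0$, $\nu^0=v^0-g^0$ and $d^0=-S^{-1}v^0$. For all $t\ge0$ we then have
\begin{equation}\label{rec}
z^t-z^{t-1}=\beta u^t,\quad u^{t+1}-u^t=d^{t+1}-\beta u^t,\quad y^{t+1}-y^t=\rho r^{t+1},\quad r^{t+1}-r^t=Ad^{t+1}.
\end{equation}

The residual of $(x^t,y^t)$ in the proximal problem centered at $z^{t-1}$ is $e^t=v^t+pu^t$. The Lagrangian value of that problem and our potential function are
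\[
\Lambda_t=f(x^t)+\ip{y^t}{r^t}+\frac p2\|u^t\|^2,\qquad \phi_t=2\Psi(z^{t-1})-\Lambda_t .
\]
The term $2\Psi$ comes from \cite{ZL20,ZL22}. In place of the dual function used there, we track the energy
\[
E_t=D_t+R_t+U_t,\qquad D_t=\|d^t\|_S^2,\quad R_t=\rho\|r^t\|^2,\quad U_t=p\beta\|u^t\|^2 .
\]
For a horizon $T\ge1$, the bold letters $\bD,\bR,\bU,\bE$ denote the corresponding sums over $0\le t\le T$. The $q$-th block is $B_q=\{(q-1)N+1,\dots,qN\}$.

The following estimates do not involve the error bound. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
For all $1\le N\le k$ and $T\ge1$:
\begin{enumerate}
\item[\rm(a)] $\sum_{t=0}^T\|e^t\|^2\le2.1\,kp\bD$ and $\|e^T\|^2\le3kpD_T+p\bD/500$;
\item[\rm(b)] $\bD+2kE_T\le3kE_0+\frac18\bE+\frac3{32}\bU$;
\item[\rm(c)] $\Lambda_T-\Lambda_0\ge-1.04\,\bD+(\bR-R_0)-(\bU-U_T)$;
\item[\rm(d)] $\res_t^2\le68kp\sum_{i\in B_q}E_i$ for $t\in B_q$, and $\res_{qN}^2\le\frac{68kp}{N}\sum_{i\in B_q}E_i$.
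\end{enumerate}
\end{lemma}

Part (b) is the main estimate. It says that the primal steps carry only a small fraction of the total energy, so we can afford to let them increase $\phi_t$.

\subsection{The global error bound}
Inequality \eqref{EB} yields a dual error bound for inexact minimizers.

\begin{lemma}\label{lem:eb}
If $x\in P$ and $e\in g+A^\top y+\NC_P(x)$, then
\begin{equation}\label{eb1}
\|x-\Pi_X(x-g/p)\|\le H\|Ax-b\|+\|e\|/p .
\end{equation}
If moreover $g=\nabla f(x)+p(x-z)$, then
\begin{equation}\label{eb2}
(p-L)\|x-x^*(z)\|\le pH\|Ax-b\|+\|e\| .
\end{equation}
\end{lemma}
\begin{proof}
We have $x=\Pi_P(w)$ for $w=x+(e-g-A^\top y)/p$. The map $\Pi_X$ is nonexpansive, and it is unchanged when a vector of $\range A^\top$ is added to its argument. Hence \eqref{EB} gives \eqref{eb1}. In the second case $x-g/p=z-\nabla f(x)/p$, whereas $x^*(z)=\Pi_X(z-\nabla f(x^*(z))/p)$. Thus $\|\Pi_X(x-g/p)-x^*(z)\|\le(L/p)\|x-x^*(z)\|$, and \eqref{eb2} follows.
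\end{proof}

\subsection{Convergence proof}
Write $\bar x^t=x^*(z^{t-1})$ and
\[
\gamma_t=\ip{\nu^t}{x^t-\bar x^t}+\frac p{16}\|x^t-\bar x^t\|^2 .
\]
Both terms of $\gamma_t$ are nonnegative.

\begin{proposition}\label{prop}
If $k\ge\kappa$, then for every $T\ge1$,
\[
\Psi(z^{T-1})+\gamma_T+\tfrac14\bE\le\Phi_k .
\]
\end{proposition}
\begin{proof}
Since $H\le k/a$, we have $pH\|r^t\|\le\sqrt{kpR_t}$. By \eqref{eb2} and Lemma~\ref{lem:basic}(a),
\[
(p-L)^2\sum_{t=0}^T\|x^t-\bar x^t\|^2\le kp\big(\sqrt{\bR}+\sqrt{2.1\,\bD}\big)^2\le3.1\,kp(\bR+\bD).
\]
With the parameters \eqref{par}, this gives
\begin{equation}\label{track}
p\beta\sum_{t=0}^T\|x^t-\bar x^t\|^2\le\tfrac1{16}(\bR+\bD).
\end{equation}
Using $\bar x^t$ as a candidate in the definition of $\Psi(z^t)$, we get
\[
\Psi(z^t)-\Psi(z^{t-1})\le-\Big(1-\frac\beta2\Big)U_t+p\beta\ip{x^t-\bar x^t}{u^t}
\le-\Big(\frac78-\frac\beta2\Big)U_t+2p\beta\|x^t-\bar x^t\|^2 .
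\]
Sum over $0\le t<T$, multiply by $2$, and apply \eqref{track} and Lemma~\ref{lem:basic}(c). Since $\frac34-\beta\ge\frac{11}{16}$, we obtain
\begin{equation}\label{desc}
\phi_T+\tfrac34\bR+\tfrac{11}{16}\bU\le\phi_0+R_0+U_T+1.29\,\bD .
\end{equation}

Next we bound $\phi_T$ from below. The function $f(x)+\ip{y^T}{Ax-b}+\frac p2\|x-z^{T-1}\|^2$ is $(p-L)$-strongly convex on $P$. At $x^T$ it has value $\Lambda_T$ and gradient $e^T-\nu^T$, and at $\bar x^T$ it has value $\Psi(z^{T-1})$. Since $\frac{p-L}2-\frac p{16}=0.425p$, it follows that
\[
\Psi(z^{T-1})-\Lambda_T\ge\gamma_T-\frac{\|e^T\|^2}{1.7p}\ge\gamma_T-2kD_T-0.01\,\bD,
\]
where the last inequality uses Lemma~\ref{lem:basic}(a). Insert this into \eqref{desc}, add $\bD/2$ to both sides, and use Lemma~\ref{lem:basic}(b):
\begin{align*}
\Psi(z^{T-1})+\gamma_T+\tfrac12\bD+\tfrac34\bR+\tfrac{11}{16}\bU
&\le\phi_0+E_0+2(\bD+2kE_T)\\
&\le\phi_0+7kE_0+\tfrac14\bE+\tfrac3{16}\bU .
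\end{align*}
Therefore $\Psi(z^{T-1})+\gamma_T+\bE/4\le\phi_0+7kE_0$.

Finally, $kE_0\le\|v^0\|^2/p+ph^2$. Also $\dist(x^0,X)\le h$, so that
\[
\Psi(x^0)\le f(x^0)+h\|\nabla f(x^0)\|+\tfrac{p+L}2h^2 .
\]
As $\Lambda_0=f(x^0)$, these two bounds give $\phi_0+7kE_0\le\Phi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop} and $\Psi\ge\underline f$ imply $\sum_{t\ge0}E_t\le4\Delta_k$. Lemma~\ref{lem:basic}(d) now gives $\res_t\to0$ and the bound on $\sum_q\res_{qN}^2$. If $k\ge a/p$, then $\res_t\le\epsilon$ implies that $(x^t,y^t)$ is $\epsilon$-stationary. This proves part 2.

Limit points of $\{(x^t,y^t)\}$ are KKT pairs because the graph of $\NC_P$ is closed. If $\bar x$ is a limit point of $\{x^t\}$, then \eqref{eb1} with $g=\nabla f(x^t)$ and $e=v^t$ gives $\bar x=\Pi_X(\bar x-\nabla f(\bar x)/p)$. Since the constraints are linear, $\bar x$ is a KKT point.
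\end{proof}

\section{A Sharp Global Error Bound}
For a nonempty face $F$ of $P$, let $V_F$ be the subspace parallel to its affine hull. Let $\sigma_F$ be the smallest positive singular value of the restriction of $A$ to $V_F$, with $\sigma_F=\infty$ if this restriction is zero. Put $\sigma=\min_F\sigma_F>0$.

\begin{theorem}\label{thm:eb}
For every $b\in AP$ we have $H\le1/\sigma$. Equality holds for some $b\in AP$.
\end{theorem}

That $H$ is finite is known from \cite{Yen,ZL22}. We follow the idea of \cite{ZL22} of decomposing a segment of right-hand sides. We obtain the exact constant because we never estimate the multipliers.

\subsection{The proof of Theorem~\ref{thm:eb}}
Let $\NC_F$ be the normal cone of $P$ on the relative interior of $F$. It is a polyhedral cone, $\NC_F-\NC_F=V_F^\perp$, and $\NC_F\subseteq\NC_P(x)$ for all $x\in F$. Note that $\sigma_F$ is the minimum of $\|Ad\|$ over the unit vectors of
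\[
W_F=V_F\cap(V_F\cap\ker A)^\perp=V_F\cap(\range A^\top+V_F^\perp).
\]

Fix $w$ and let $r=A\Pi_P(w)-b$. For $s\in[0,1]$, the set $\{x\in P\mid Ax-b=sr\}$ is nonempty by convexity. Let $x(s)$ be the projection of $w$ onto it, so that $x(0)=\Pi_X(w)$ and $x(1)=\Pi_P(w)$. Define
\[
I_F=\{s\in[0,1]\mid \mbox{some $x\in F$ has } Ax-b=sr \mbox{ and } w-x\in\range A^\top+\NC_F\}.
\]
This set is a linear image of a polyhedron, so it is a closed interval or empty. By the KKT conditions of the projection, the sets $I_F$ cover $[0,1]$, and the point $x$ in the definition equals $x(s)$. For $s,s'\in I_F$ we therefore have $x(s)-x(s')\in W_F$, and hence
\[
\|x(s)-x(s')\|\le|s-s'|\,\|r\|/\sigma .
\]
The endpoints of the finitely many $I_F$ cut $[0,1]$ into pieces, each contained in some $I_F$. Summing over the pieces gives $H\le1/\sigma$.

For equality we may assume $\sigma=\sigma_F<\infty$. Take $x$ in the relative interior of $F$ and set $b=Ax$. Choose a nonzero $d\in W_F$ with $\|Ad\|=\sigma\|d\|$ and $x+d\in F$. Write $d=A^\top\mu+\nu'-\nu$ with $\nu,\nu'\in\NC_F$, and let $w=x+d+\nu$. Then $\Pi_P(w)=x+d$. Also $\Pi_X(w)=x$, because $w-x=A^\top\mu+\nu'$. Thus $H\ge1/\sigma$.\qed

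\subsection{Initialization and final correction}
We use the following result of Kim and Fessler \cite[Section 6, condition IFC$'$]{KF}. Let $\theta$ be concave with an $a^2$-Lipschitz gradient, and let $J\ge1$. With $O(J)$ gradient evaluations, their method OGM-G, started at $0$, returns $\mu$ such that
\begin{equation}\label{ogm}
\|\nabla\theta(\mu)\|^2\le2a^2\big(\theta(\mu)-\theta(0)\big)/J^2 .
\end{equation}
The method needs only $a$ and $J$ as input.

\begin{lemma}\label{lem:Q}
Given $w$ and $J\ge1$, one can compute in $O(J)$ steps a vector $\mu$ and the point $x=Q_J(w):=\Pi_P(w-A^\top\mu)$ such that, with $\omega^2=\dist(w,X)^2-\dist(w,P)^2$,
\[
\|Ax-b\|\le a\omega/J,\qquad \|x-\Pi_X(w)\|\le\min\{\omega,\ H\|Ax-b\|\}.
\]
\end{lemma}
\begin{proof}
Let $\theta(\mu)=\min_{x\in P}\{\frac12\|x-w\|^2+\ip\mu{Ax-b}\}$. Its gradient $A\Pi_P(w-A^\top\mu)-b$ is $a^2$-Lipschitz, and $\theta(0)=\frac12\dist(w,P)^2$. Strong convexity of the inner problem gives
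\[
2\big(\theta(\mu)-\theta(0)\big)\le\omega^2-\|x-\Pi_X(w)\|^2 .
\]
Together with \eqref{ogm}, this proves both bounds involving $\omega$. The remaining bound is \eqref{EB} at the point $w-A^\top\mu$.
\end{proof}

In the rest of this section, Algorithm~\ref{alg} is started at $x^0=Q_k(\xin)$, and $v^0=\nabla f(x^0)$. Let $G=\|\nabla f(\xin)\|$ and $d=\dist(\xin,X)$. Lemma~\ref{lem:Q} gives $h\le d$ and $\|x^0-\xin\|\le2d$. From $\underline f\le f(\xin)+Gd+Ld^2/2$ we get $G^2/L+Ld^2\le8\Delta$. By the smoothness of $f$, therefore,
\begin{equation}\label{warm}
\Delta_k\le O(\Delta),\qquad \|\nabla f(x^0)\|^2/p+ph^2=O(\Delta)\qquad\mbox{for every }k\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:full}(1)]
Take $N=k$ and stop at the first positive multiple $T$ of $k$ with $\res_T\le\epsilon/4$. By Theorem~\ref{thm:main} and \eqref{warm}, this takes $O(1+L\Delta/\epsilon^2)$ blocks, each with one gradient and $k$ steps.

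Let $w=x^T+\nu^T/p$, so that $\Pi_P(w)=x^T$. By Proposition~\ref{prop},
\[
\omega^2\le\|w-\bar x^T\|^2-\|w-x^T\|^2\le16\gamma_T/p=O(\Delta/L).
\]
Compute $x=Q_J(w)=\Pi_P(w-A^\top\mu)$ for $J=1,2,4,\dots$ until $\|Ax-b\|\le\min\{\delta,\ a\epsilon/(4kp)\}$. This takes $O(1+a\omega/\delta+kp\omega/\epsilon)$ steps, which is within the stated bound.

Both $x$ and $x^T$ lie within $\epsilon/(4p)$ of $\Pi_X(w)$, by Lemma~\ref{lem:Q} and \eqref{EB}. Put $y=y^T+p\mu$ and $\nu=p(w-A^\top\mu-x)\in\NC_P(x)$. Then
\[
\|\nabla f(x)+A^\top y+\nu\|=\|v^T+\nabla f(x)-\nabla f(x^T)+p(x^T-x)\|\le\frac\epsilon4+(p+L)\frac{\epsilon}{2p}\le\epsilon .\qedhere
\]
\end{proof}

\subsection{Stepsize estimate}
A long unsuccessful run can mean that $k<\kappa$ or that $\Delta$ is large. We distinguish the two cases by trying to produce an almost feasible point with a low objective value.

The method proceeds in stages $k=k_0,2k_0,4k_0,\dots$, where $k_0=\lceil a/p\rceil$. Stage $k$ runs Algorithm~\ref{alg} with $N=1$ from $Q_k(\xin)$. The whole method stops as soon as $\res_t\le\epsilon$. At the times $T=Mk$ with $M=1,2,4,\dots$, it performs the following test, which costs $O(Mk)$ steps.
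\begin{enumerate}
\item Set $z=z^{T-1}$, $\ \mathcal E=\sum_{t=1}^TE_t$ and $\Theta=\mathcal E+\|\nabla f(x^0)\|^2/p+ph^2$.
\item Set $w=z-2\nabla f(z)/p$, $\ \hat x_0=Q_{224Mk}(w)$ and $\hat x_{j+1}=Q_{2k}(\hat x_j)$ for $0\le j<M$.
\item With $s=2^M(k/a)\|A\hat x_M-b\|$, check whether
\begin{equation}\label{test}
f(\hat x_M)+s\|\nabla f(\hat x_M)\|+\tfrac L2s^2\le\Phi_k-\tfrac14\mathcal E+\tfrac18\Theta .
\end{equation}
If so, continue the current run. Otherwise, begin the next stage.
\end{enumerate}

\begin{lemma}\label{lem:test}
If $k\ge\kappa$, every test is passed.
\end{lemma}
\begin{proof}
Note that $z\in P$. The point $\tilde x=\Pi_X(w)$ minimizes $f(z)+\ip{\nabla f(z)}{x-z}+\frac p4\|x-z\|^2$ over $X$. This model lies between $f(x)$ and $f(x)+\frac p2\|x-z\|^2$. Hence $f(\tilde x)\le\Psi(z)\le\Phi_k-\mathcal E/4$ by Proposition~\ref{prop}.

Let $\lambda=\sqrt{M\Theta/p}$. Then $\|\nabla f(x^0)\|\le p\lambda$ and $\dist(x^0,X)\le h\le\lambda$. By \eqref{rec} and the Cauchy--Schwarz inequality, $\|z-x^0\|\le\sqrt{T\beta\mathcal E/p}\le\lambda/8$. It follows that $\|w-x^0\|\le2.2\lambda$, $\dist(w,X)\le3.2\lambda$ and $\|\tilde x-x^0\|\le6\lambda$.

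Put $s_j=(k/a)\|A\hat x_j-b\|$, so that $\dist(\hat x_j,X)\le s_j$. Lemma~\ref{lem:Q} gives
\[
\|\hat x_0-\tilde x\|\le s_0\le\frac{\lambda}{56M},\qquad s_{j+1}\le\frac{s_j}2,\qquad\|\hat x_{j+1}-\hat x_j\|\le s_j+s_{j+1}.
\]
Thus $s\le s_0$ and $\|\hat x_M-\tilde x\|\le4s_0$. The segment from $\tilde x$ to $\hat x_M$ lies in $P$ and within $7\lambda$ of $x^0$, so $\|\nabla f\|\le1.2p\lambda$ on it. The left side of \eqref{test} is therefore at most $f(\tilde x)+7p\lambda s_0\le f(\tilde x)+\Theta/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}(2)]
Suppose that in some stage $k$, possibly with $k<\kappa$, a test with $2^Mk\ge\kappa$ is passed. Then $\dist(\hat x_M,X)\le H\|A\hat x_M-b\|\le s$, so the left side of \eqref{test} is at least $\underline f$. By \eqref{warm}, this forces $\mathcal E=O(\Delta)$. The method has not stopped, so Lemma~\ref{lem:basic}(d) gives $Mk\epsilon^2\le68kp\,\mathcal E$. Hence $M=O(L\Delta/\epsilon^2)$.

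Thus every passed test has $M<\log_2(\kappa/k)$ or $M=O(L\Delta/\epsilon^2)$. Consequently stage $k$ ends after
\[
O\Big(k\big(1+\max\{0,\log_2(\kappa/k)\}+L\Delta/\epsilon^2\big)\Big)
\]
steps and evaluations. By Lemma~\ref{lem:test}, a stage with $k\ge\kappa$ can end only with $\res_t\le\epsilon$. So all stages have $k\le\max\{k_0,2\kappa\}$. Since $k$ doubles, the sum of $k\log_2(\kappa/k)$ over the stages with $k<\kappa$ is $O(\kappa)$, and the bound follows. The output is $\epsilon$-stationary because $k\ge a/p$.
\end{proof}

\section{A Matching Lower Bound}
We now prove Theorem~\ref{thm:low}. The objective is a modification of the chain of Carmon, Duchi, Hinder and Sidford \cite{CDHS}. As in \cite{SH,LLXlow}, constraints slow down progress along the chain. Splitting the links by parity, and leaving some slack in each, follows Woodworth and Srebro \cite{WS}. We add terms that nearly cancel along the feasible path and that exclude infeasible stationary points.

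\subsection{The hard instance}
Let $K=M\ell$, and let $q_1,\dots,q_K\in\R^{n_0}$ be orthonormal. Split $\{1,\dots,K\}$ into $M$ consecutive groups of length $\ell\ge2$. Put $\lambda_i=1$ for the first and last index of each group and $\lambda_i=\sqrt\ell$ otherwise. On each group, $\sum\lambda_i^2\le\ell^2$ and $\sum\lambda_i^{-2}\le3$. Define $\zeta_i(\cdot)=\lambda_i\ip{q_i}{\cdot}$ and $\tau=1/(2\ell)$.

The variable is $x=(x',x'')\in\R^{2n_0}$, and $Ax=x'-x''$. The polyhedron $P$ has one inequality, called link $i$, for each $1\le i<K$ not divisible by $\ell$:
\[
\zeta_i(x')-\zeta_{i+1}(x')\le\tau\quad(i\mbox{ odd}),\qquad
\zeta_i(x'')-\zeta_{i+1}(x'')\le\tau\quad(i\mbox{ even}).
\]
Let $\varphi,\chi,\psi:\R\to\R$ vanish at $0$ and have the derivatives
\[
\varphi'(s)=\min\{1,(2-|s|)_+\},\qquad \chi'(s)=\min\{1,(s-1)_+\},\qquad \psi'(s)=(4-16|s-\tfrac34|)_+ ,
\]
where $s_+=\max\{s,0\}$. Then $\varphi(s)=s$ on $[-1,1]$ and $|\varphi|\le\frac32$. Also $\chi=0$ on $(-\infty,1]$ and $\chi(s)\ge s-\frac32$. The function $\psi$ rises from $0$ to $1$ on $[\frac12,1]$.

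Write $\zeta_j^-=\zeta_{(j-1)\ell+1}(x')$ and $\zeta_j^+=\zeta_{j\ell}(x')$ for the two ends of group $j$, with $\zeta_0^+=1$. The unscaled objective is
\[
f(x)=\sum_{j=1}^M\big[\Gamma(\zeta_{j-1}^+,\zeta_j^-)+\chi(\zeta_j^+)\big],\qquad
\Gamma(s,t)=\varphi(t)-t-\psi(s)\big(\varphi(t)+2\big).
\]

\begin{lemma}\label{lem:inst}
This instance has the following properties.
\begin{enumerate}
\item[\rm(a)] $\nabla f$ is $64$-Lipschitz, $f(0)=-2$, $\|\nabla f(0)\|=1$, and $f\ge-4M$ on $X$.
\item[\rm(b)] $\kappa\le5\ell$.
\item[\rm(c)] If $x\in P$ and $\zeta_M^+<1$, then $\dist(0,\nabla f(x)+A^\top y+\NC_P(x))\ge1/\sqrt6$ for all $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $\zeta_j^\pm$ with $j\ge1$ are orthonormal coordinates, and $f$ separates over the pairs $(\zeta_{j-1}^+,\zeta_j^-)$ and the coordinate $\zeta_M^+$. Almost everywhere, the second derivatives of $\Gamma(s,t)+\chi(s)$ in $ss$, $st$ and $tt$ are bounded by $57$, $4$ and $1$. This gives the Lipschitz constant. Directly, $f(0)=-2$ and $\nabla f(0)=(-q_1,0)$. On $X$ all links hold for $x'$, so $\zeta_j^+\ge\zeta_j^--\frac12$. Since $\Gamma(s,t)\ge-t-2$, each summand of $f$ is at least $-4$.

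(b) Let $V$ be the subspace on which the left sides of all links vanish. Then $V\subseteq V_F$ for every face $F$. Given $r\in\R^{n_0}$, choose $x'$ in the span of the $q_i$ as follows. Set $\zeta_i(x')=0$ at the first index of each group. Along link $i$, let $\zeta_{i+1}(x')-\zeta_i(x')$ equal $0$ if $i$ is odd and $\zeta_{i+1}(r)-\zeta_i(r)$ if $i$ is even. Then $x=(x',x'-r)$ lies in $V$ and $Ax=r$.

On each group, $|\zeta_i(x')|\le\sum_l|\zeta_l(r)|\le\ell\,(\sum_l\ip{q_l}{r}^2)^{1/2}$, where $l$ runs over the group. Hence $\|x'\|\le\sqrt3\,\ell\|r\|$ and $\|x\|\le\sqrt2(\sqrt3\,\ell+1)\|r\|$. So $A$ maps each $V_F$ onto $\R^{n_0}$, and $1/\sigma_F\le\sqrt2(\sqrt3\,\ell+1)$. As $a=\sqrt2$, Theorem~\ref{thm:eb} gives $\kappa\le5\ell$.

(c) Let $j$ be the first index with $\zeta_j^+<1$. Then $\psi(\zeta_{j-1}^+)=1$, so $\partial f/\partial\zeta_j^-=-1$. Moreover $\partial f/\partial\zeta_j^+\le0$, because $\chi'(\zeta_j^+)=0$ and $\partial_s\Gamma\le0$. Let $m=\sum q_i/\lambda_i$, summed over group $j$. The vector $(m,m)$ lies in $V\cap\ker A$, so it is orthogonal to $A^\top y+\NC_P(x)$. Its norm is at most $\sqrt6$, and its inner product with $\nabla f(x)$ is at most $-1$.
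\end{proof}

\subsection{The proof of Theorem~\ref{thm:low}}
With $\lambda=192\epsilon/L$, replace $f$ by $(L\lambda^2/64)f(\cdot/\lambda)$ and $P$ by $\lambda P$. This leaves $\kappa$ unchanged, multiplies gradients by $3\epsilon$ and multiplies values by $576\epsilon^2/L$. By Lemma~\ref{lem:inst}, the new gradient is $L$-Lipschitz, $\kappa\le\kappa_0$ and $\Delta\le2304M\epsilon^2/L\le\Delta_0$. Since $3/\sqrt6>1$, it suffices to show, in the unscaled instance, that a run with too few calls ends with $\zeta_M^+<1$.

We keep a counter $s\in\{0,\dots,K\}$, initially $0$. A gradient call increases it by one if $\ell\mid s$ and $s<K$. A projection call increases it by one if $\ell\nmid s$. Other calls leave it unchanged. Reaching $s=K$ requires at least $M$ gradients and at least $M(\ell-1)$ projections.

Call a query or output $x$ \emph{good} if $|\zeta_i(x')|,|\zeta_i(x'')|\le\tau/2$ for all $i>s$, where $s$ is the value of the counter when $x$ is chosen. At a good query, the true answer equals the following truncated answer.
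\begin{itemize}
\item For a gradient call, delete the terms $\Gamma(\zeta_j^+,\zeta_{j+1}^-)$ and $\chi(\zeta_j^+)$ with $j\ell>s$. They vanish near $x$.
\item For a projection call, project onto the polyhedron defined by the links $i\le s$. Links of equal parity involve disjoint pairs of the $q_i$, so this projection does not change the left side of any link $i>s$. Those links hold at $x$, so the result is $\Pi_P(x)$.
\end{itemize}
In both cases, the truncated answer involves only those $q_i$ whose index is at most the updated counter.

Now run the method against the truncated oracles. If all queries and the output are good, this run coincides with the true run. If in addition the final counter is less than $K$, then $\zeta_M^+\le\tau/2<1$. So a run in which all points are good is not fast.

For a deterministic method, take $n_0\ge K+2T+2$. When the counter reaches $i$, choose $q_i$ orthogonal to the earlier $q_l$ and to both halves of all queries made so far. At the end, choose the remaining $q_i$ in the same way, and orthogonal also to both halves of the output. All points are then good, which proves part 1.

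For a randomized method, draw $(q_1,\dots,q_K)$ uniformly among orthonormal frames and fix the random seed. In the truncated run, conditionally on the history and on $q_1,\dots,q_s$, each $q_i$ with $i>s$ is uniform on the unit sphere of their orthogonal complement. Let $R'=R/\lambda$ be the unscaled radius. The conditional second moments of $\zeta_i(x')$ and $\zeta_i(x'')$ are at most $\ell R'^2/(n_0-K)$. By Markov's inequality and a union bound, some point fails to be good with probability at most
\[
\frac{8K(T+1)\ell R'^2}{\tau^2(n_0-K)} .
\]
This is below $1/10$ for large $n_0$, which proves part 2.\qed

\medskip
\noindent{\bf Remark.} In Theorem~\ref{thm:main}, $H$ cannot be replaced by the Hoffman constant $\sup_{x\in P\setminus X}\dist(x,X)/\|Ax-b\|$. To see this, add a scalar variable $t\ge0$ to the unscaled instance, relax the right side of every link to $\tau+\ell t$, and add $M\ell^2t$ to $f$. We still have $f\ge-4M$ on $X$, and we may take $v^0=(-q_1,0,0)$. Parts (b) and (c) of Lemma~\ref{lem:inst} and the oracle argument are unchanged, with $t\ge0$ kept in every truncated polyhedron. However, $(x',x'',t)\in P$ implies $(x',x',t+\|x'-x''\|)\in X$. The Hoffman constant is thus at most $\sqrt2$, however large $\ell$ is.

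\appendix
\section{Proof of Lemma~\ref{lem:basic}}\label{app}
Let $\eta=L/p=1/40$ and $\xi^t=\nabla f(x^t)-g^{t-1}$. By \eqref{opt}, $e^t=\xi^t-Sd^t$. We have $\xi^0=0$. For $t\in B_q$ we have $g^{t-1}=\nabla f(x^{(q-1)N})$, and so
\begin{equation}\label{xi}
\|\xi^t\|\le\frac{L}{\sqrt{kp}}\sum_{i\in B_q,\,i\le t}\sqrt{D_i},\qquad
\|\xi^t\|^2\le\eta^2p\,\frac Nk\sum_{i\in B_q,\,i\le t}D_i .
\end{equation}
Since $N\le k$, this implies
\begin{equation}\label{xisum}
\|\xi^T\|^2\le\eta^2p\bD,\qquad\sum_{t=0}^T\|\xi^t\|^2\le\eta^2kp\bD .
\end{equation}

\medskip\noindent{\bf Proof of (a).}
We have $\|Sd^t\|^2\le2kpD_t$. The first claim follows from \eqref{xisum} and $(\sqrt2+\eta)^2\le2.1$. The second follows from \eqref{xisum} and $\|e^T\|^2\le\frac32\|Sd^T\|^2+3\|\xi^T\|^2$.

\medskip\noindent{\bf Proof of (b).}
We adapt the argument that shows that the step lengths of convex splitting methods decrease \cite{HY}. The balance between the primal and dual stepsizes is the one used for strongly convex saddle point problems in \cite{CP}.

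Subtract \eqref{opt} at $t$ from \eqref{opt} at $t+1$, and take the inner product with $2d^{t+1}$. The normal cone is monotone, so $\ip{\nu^{t+1}-\nu^t}{d^{t+1}}\ge0$. Put $j_t=\|g^t-g^{t-1}\|/\sqrt{kp}$. By \eqref{rec}, the other four terms satisfy
\begin{align*}
2\ip{S(d^{t+1}-d^t)}{d^{t+1}}&=D_{t+1}-D_t+\|d^{t+1}-d^t\|_S^2,\\
2\ip{y^{t+1}-y^t}{Ad^{t+1}}&=2\rho\ip{r^{t+1}}{r^{t+1}-r^t}\ge R_{t+1}-R_t,\\
2p\ip{u^{t+1}-u^t}{d^{t+1}}&=U_{t+1}-U_t+(2-\beta)p\|u^{t+1}-u^t\|^2,\\
2\ip{g^t-g^{t-1}}{d^{t+1}}&\ge-2j_t\|d^{t+1}\|_S\ge-2j_t\sqrt{E_t}-j_t^2-\|d^{t+1}-d^t\|_S^2 .
\end{align*}
Adding them, we obtain
\begin{equation}\label{mono}
E_{t+1}+\tfrac32p\|u^{t+1}-u^t\|^2\le E_t+2j_t\sqrt{E_t}+j_t^2 .
\end{equation}
Now $j_t=0$ unless $t=qN$ for some $q\ge1$. Hence $E_t$ is nonincreasing on each block. For $t=qN$ we have $g^t-g^{t-1}=\xi^t$, so \eqref{xi} gives $j_t\le(\eta/k)\sum_{i\in B_q}\sqrt{E_i}$. Since $E_{qN}\le E_i$ for $i\in B_q$, and $N\le k$,
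\[
2j_{qN}\sqrt{E_{qN}}+j_{qN}^2\le\frac{2\eta+\eta^2}{k}\sum_{i\in B_q}E_i\le\frac1{16k}\sum_{i\in B_q}E_i .
\]
Sum \eqref{mono} over $0\le t<T$ and multiply by $2k$:
\[
2kE_T+3kp\sum_{t=0}^{T-1}\|u^{t+1}-u^t\|^2\le2kE_0+\tfrac18\bE .
\]
On the other hand, \eqref{rec} gives
\[
D_{t+1}\le2kp\|(u^{t+1}-u^t)+\beta u^t\|^2\le3kp\|u^{t+1}-u^t\|^2+6k\beta U_t .
\]
As $6k\beta=3/32$ and $D_0\le kE_0$, part (b) follows.

\medskip\noindent{\bf Proof of (c).}
By the smoothness of $f$, the convexity of $\|\cdot\|^2$ and \eqref{rec},
\[
\Lambda_{t+1}-\Lambda_t\ge\ip{e^t-\nu^t}{d^{t+1}}-\tfrac L2\|d^{t+1}\|^2+R_{t+1}-U_t .
\]
Here $\ip{\nu^t}{d^{t+1}}\le0$, and $\ip{e^t}{d^{t+1}}\ge-\|\xi^t\|\|d^{t+1}\|-\sqrt{D_tD_{t+1}}$. Sum over $0\le t<T$, and use \eqref{xisum} and $\|d^t\|^2\le D_t/(kp)$. The first two terms on the right contribute at least $-(1+\frac32\eta)\bD\ge-1.04\,\bD$.

\medskip\noindent{\bf Proof of (d).}
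Since $v^t=\xi^t-Sd^t-pu^t$,
\[
\|v^t\|\le\|\xi^t\|+\sqrt{2kpD_t}+\sqrt{64kpU_t}\le\|\xi^t\|+\sqrt{66kpE_t}.
\]
Also $\res_t^2=\|v^t\|^2+kpR_t$. Let $\bar E$ be the average of $E_i$ over $B_q$. By \eqref{xi}, $\|\xi^t\|^2\le\eta^2kp\bar E$ for $t\in B_q$. Since $(\eta+\sqrt{66})^2+1\le68$, we get $\res_t^2\le68kp\max\{E_t,\bar E\}$. It remains to note that $E_t\le N\bar E$ on $B_q$, and that $E_{qN}\le\bar E$ by monotonicity on the block.\qed

\begin{thebibliography}{99}
\bibitem{CDHS} Y. Carmon, J. C. Duchi, O. Hinder and A. Sidford. Lower bounds for finding stationary points I. \emph{Math. Program.}, 184:71--120, 2020.
\bibitem{CP} A. Chambolle and T. Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. \emph{J. Math. Imaging Vision}, 40:120--145, 2011.
\bibitem{HY} B. He and X. Yuan. On non-ergodic convergence rate of Douglas--Rachford alternating direction method of multipliers. \emph{Numer. Math.}, 130:567--577, 2015.
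\bibitem{KF} D. Kim and J. A. Fessler. Optimizing the efficiency of first-order methods for decreasing the gradient of smooth convex functions. \emph{J. Optim. Theory Appl.}, 188:192--219, 2021. arXiv:1803.06600.
\bibitem{LDHC} L. Li, K. Deng, J. Hu and C. Cui. Dual-accelerated linearized augmented Lagrangian method with a constant penalty for nonconvex composite optimization. arXiv:2611.40934, 2026.
\bibitem{LMX} Q. Lin, R. Ma and Y. Xu. Complexity of an inexact proximal-point penalty method for constrained smooth non-convex optimization. \emph{Comput. Optim. Appl.}, 82:175--224, 2022.
\bibitem{LLXlow} W. Liu, Q. Lin and Y. Xu. Lower complexity bounds of first-order methods for affinely constrained composite non-convex problems. arXiv:2502.17770, 2025.
\bibitem{LLXup} W. Liu, Q. Lin and Y. Xu. A near-optimal method for linearly constrained composite non-convex non-smooth problems. arXiv:2503.22927, 2025.
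\bibitem{PSZ} W. Pu, K. Sun and J. Zhang. Smoothed proximal Lagrangian method for nonlinear constrained programs. arXiv:2408.15047, 2024.
\bibitem{SH} H. Sun and M. Hong. Distributed non-convex first-order optimization and information processing: lower complexity bounds and rate optimal algorithms. \emph{IEEE Trans. Signal Process.}, 67:5912--5928, 2019.
\bibitem{WS} B. Woodworth and N. Srebro. Tight complexity bounds for optimizing composite objectives. In \emph{Advances in Neural Information Processing Systems 29}, 2016.
\bibitem{Yen} N. D. Yen. Lipschitz continuity of solutions of variational inequalities with a parametric polyhedral constraint. \emph{Math. Oper. Res.}, 20:695--708, 1995.
\bibitem{ZL20} J. Zhang and Z.-Q. Luo. A proximal alternating direction method of multiplier for linearly constrained nonconvex minimization. \emph{SIAM J. Optim.}, 30:2272--2302, 2020.
\bibitem{ZL22} J. Zhang and Z.-Q. Luo. A global dual error bound and its application to the analysis of linearly constrained nonconvex optimization. \emph{SIAM J. Optim.}, 32:2319--2346, 2022. arXiv:2006.16440.
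\bibitem{ZPL} J. Zhang, W. Pu and Z.-Q. Luo. On the iteration complexity of smoothed proximal ALM for nonconvex optimization problem with convex constraints. arXiv:2207.06304, 2022.
\bibitem{ZXS} M. Zhang, Z. Xu and A. M.-C. So. A single-loop method with optimal leading-order oracle complexity for optimization and game stationarity in nonconvex--concave minimax optimization. arXiv:2609.17973, 2026.
\bibitem{ZCZW} Z. Zhu, F. Chen, J. Zhang and Z. Wen. On the optimal lower and upper complexity bounds for a class of composite optimization problems. arXiv:2308.06470, 2023.
\end{thebibliography}
\end{document}
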